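# RATE-OPTIMAL ADAPTIVE GOODNESS-OF-FIT TESTING UNDER LOCAL DIFFERENTIAL PRIVACY

Claude

*Autonomous unpublished manuscript*

We determine the cost of testing a density on $[0,1]^d$ from locally private data when the smoothness $s$ of the alternative is unknown. For a privacy level $\varepsilon\le1$ and $N\asymp n\varepsilon^2$, the adaptive separation rate of noninteractive protocols is $(\ln N\sqrt{\ln\ln N}/N)^{2s/(4s+3d)}$. A shared random seed improves it to $(\ln N/N)^{2s/(4s+2d)}$, and no amount of interaction does better. Both rates follow from finite-sample formulas, exact up to constants, for the sample size needed to reach prescribed radii at several resolutions at once. The noninteractive formula holds at every privacy level. It is attained by a penalized selection rule that favors the most expensive resolutions.

*Key words and phrases.* Local differential privacy, nonparametric adaptive tests, minimax separation rates, interactive protocols.

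**1. Introduction.** Suppose that $n$ individuals hold independent observations $X_1,\dots,X_n$ with density $f$ on $[0,1]^d$. For a given density $f_0$, the hypothesis of interest is

$$(1.1)\qquad H_0: f=f_0 .$$

The statistician sees only randomized messages that are $\varepsilon$-locally differentially private, and must choose both the randomization protocol and the test. Write

$$\kappa=\sinh^2(\varepsilon/2)\qquad\text{and}\qquad N=n\kappa ,$$

so that $N$ is of order $n\varepsilon^2$ when $\varepsilon\le1$.

Without privacy, departures of smoothness $s$ can be detected at $L_2$ distance $n^{-2s/(4s+d)}$. If $s$ is unknown, $n$ must be replaced by $n/\sqrt{\ln\ln n}$; see Spokoiny (1996) and Ingster (2000). Under local privacy with bounded $\varepsilon$ and known $s$, the rate of noninteractive protocols is $N^{-2s/(4s+3d)}$. This is due to Lam-Weil, Laurent and Loubes (2022) for $d=1$, and to Mun, Kwak and Kim (2024) for the multivariate two-sample problem. Butucea, Rohde and Steinberger (2023) and Dubois, Berrett and Butucea (2021) show for $d=1$ that interaction raises the exponent to $2s/(4s+2d)$.

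Less is known when $s$ is unknown. The adaptive tests of Lam-Weil, Laurent and Loubes (2022) and Mun, Kwak and Kim (2024) divide the privacy budget among about $\ln n$ resolutions, which already reduces $N$ by a factor $(\ln n)^2$. The former paper leaves open whether its adaptive procedure is optimal. It also asks about larger Besov classes and about null densities far from uniform. Cai, Chakraborty and Vuursteen (2024) obtain adaptation up to logarithmic factors in a federated white noise model, and Khan and Randrianarisoa (2026) study private tests between two given regularities. Under central privacy an iterated logarithm suffices; see Kim (2026). Under communication constraints, Szabó, Vuursteen and van Zanten (2023) exhibit a logarithmic cost in the white noise model, with bounds that differ by iterated logarithms. To our knowledge, the adaptive testing rate under local privacy has not been identified for any type of protocol.

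We identify it. First, for noninteractive protocols, adaptation divides $N$ by a factor of exact order $\ln N\sqrt{\ln\ln N}$. This holds for every $\varepsilon$ until the nonprivate rate takes over. Second, for $\varepsilon\le1$, the factor is of exact order $\ln N$ when the individuals share a random seed, and it remains so under full interaction. Hence the classical iterated logarithm can be removed, but the logarithm cannot. Third, we characterize all collections of radii that can be reached simultaneously, and so describe every possible trade-off between resolutions. The noninteractive test builds on the idea of Guerre and Lavergne (2005): select among quadratic statistics through a penalty proportional to a standard deviation, in a way that favors a baseline statistic.

Section 2 presents the selection rule. Section 3 constructs the statistics and states the results for noninteractive protocols. Section 4 treats shared seeds and interaction. Section 5 covers two samples and communication constraints. Section 6 contains the proofs.

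**2. Description of the procedure.** Let $\mathcal J$ be a finite set of resolutions. Our statistics have the form $\widehat T_j=\sum_iY_{ij}$, $j\in\mathcal J$. Under $H_0$, the law of the array $(Y_{ij})$ is unchanged when any row is multiplied by $-1$. Choose a baseline $j_*\in\mathcal J$ and set

$$\widehat v_j^{\,2}=\sum_iY_{ij}^2,\qquad \widehat v_{j,*}^{\,2}=\sum_i(Y_{ij}-Y_{ij_*})^2 .$$

Given penalties $\gamma_j>0$, select

$$(2.1)\qquad \widetilde\jmath=\arg\max_{j\in\mathcal J}\{\widehat T_j-\gamma_j\widehat v_{j,*}\},$$

with ties resolved in favor of $j_*$. With $z_\alpha=\sqrt{2\ln(2/\alpha)}$, the test is

$$(2.2)\qquad \text{reject }H_0\text{ if }\ \widehat T_{\widetilde\jmath}>z_\alpha\widehat v_{j_*}.$$

Multiplying the rows by independent random signs leaves every $\widehat v$ unchanged. Hoeffding's inequality for these signs, applied to $\widehat T_{j_*}$ and to each $\widehat T_j-\widehat T_{j_*}$, gives

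$$(2.3)\qquad \mathbb P_{f_0}(\text{reject})\le\frac\alpha2+\mathbb P_{f_0}(\widetilde\jmath\ne j_*)\le\frac\alpha2+\sum_{j}e^{-\gamma_j^2/2}.$$

Moreover, (2.1) implies

$$(2.4)\qquad \widehat T_{\widetilde\jmath}\ge\widehat T_j-\gamma_j\widehat v_{j,*}\qquad\text{for all }j\in\mathcal J,$$

and the last term vanishes for $j=j_*$.

Guerre and Lavergne (2005) use (2.1) with a common penalty, and observe through (2.4) that the baseline pays nothing for adaptation. Under privacy this asymmetry affects the design of the experiment. A fine resolution needs its own group of individuals, and the size of that group is proportional to its penalty. We therefore take the most expensive resolution as baseline and extend the preference to a full ranking. The $m$th most expensive resolution receives a penalty of order at most $\sqrt{\ln(em)}$. Unequal critical values also appear in Baraud, Huet and Laurent (2003). Theorem 2 shows that no noninteractive procedure improves on our choice by more than a constant factor.

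**3. Main results.** Let $\mathcal D_j$ be the partition of $[0,1]^d$ into $k_j=2^{jd}$ dyadic cubes. Let $P_j$ be the orthogonal projection onto the functions that are constant on these cubes. For a nonnegative vector $x$, let $x_{(1)}\ge x_{(2)}\ge\cdots$ be its ordered entries. Put $\ell_m=\sqrt{\ln(em)}$.

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. A possibly randomized test *detects* a set of densities if its level is at most $\alpha$ and its power is at least $1-\beta$ on the whole set.

3.1. *Protocols, alternatives and assumptions.* A *protocol* produces a transcript $z$ whose density given the data, with respect to some measure $\nu$, is

$$(3.1)\qquad \prod_{i=1}^nh_i(z,X_i),\qquad\text{where } 0<h_i(z,x)\le e^\varepsilon h_i(z,x')\text{ for all }i,z,x,x'.$$

This covers sequentially interactive protocols. It also covers the fully interactive protocols of Joseph, Mao, Neel and Roth (2019), in which an individual may be queried repeatedly.

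The protocol is *noninteractive* if $z=(z_1,\dots,z_n)$, $\nu$ is a product measure and each $h_i$ is a probability density in $z_i$ alone. It has a *shared seed* if it is noninteractive conditionally on a public random variable that is independent of the data.

ASSUMPTION D. All densities are bounded by a constant $F$, and $f_0\le F-1$. There are a cube $Q\in\mathcal D_{j_0}$ and a number $f_*\in(0,1]$ such that $f_0\ge f_*$ on $Q$.

This assumption is in force throughout. Its second sentence is used only for lower bounds. Unless stated otherwise, constants depend only on $d,\alpha,\beta,F,f_*$ and $j_0$.

The Hölder ball $\mathcal H(s,L)$ consists of the functions whose partial derivatives up to order $\lceil s\rceil-1$ are bounded by $L$, those of highest order being Hölder with exponent $s-\lceil s\rceil+1$ and constant $L$.

The class $\mathcal B(s,L)$ consists of the functions that, for every $j\ge0$, lie within $L_2$ distance $L2^{-js}$ of a piecewise polynomial on $\mathcal D_j$ of degree at most $\lfloor s\rfloor$ in each variable. Up to a constant factor in $L$, it contains $\mathcal H(s,L)$ by Taylor's formula, and the Besov ball of $B^s_{2,\infty}$ by Whitney's theorem.

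A *profile* $\rho$ is a finite nonempty set $\mathcal J$ of positive integers together with radii $\rho_j\in(0,1]$. It defines the alternative

$$\mathcal A(\rho)=\{f:\ \|P_j(f-f_0)\|_2\ge\rho_j\text{ for some }j\in\mathcal J\}.$$

With $b_j=k_j^{3/2}/\rho_j^2$ and $w_j=k_j^{1/2}/\rho_j^2$, let

$$(3.2)\qquad n_{\rm NI}(\rho)=\frac1\kappa\sum_m\ell_m\,b_{(m)}+\max_m\ \ell_m\,w_{(m)} .$$

3.2. *Construction of the statistics.* Rank the resolutions by decreasing $b_j$, and again by decreasing $w_j$, breaking ties arbitrarily. The baseline $j_*$ is the top resolution in the first ranking. Let $m(j)$ be the minimum of $j$ and its two ranks, and take

$$(3.3)\qquad \gamma_j=\sqrt{2\ln\bigl(10\,m(j)^2/\alpha\bigr)} .$$

Call $j$ *fine* if $k_j>\kappa$ and *coarse* otherwise. For $\varepsilon\le1$ all resolutions are fine. Set

$$n_j=\Bigl\lfloor\frac{n\gamma_jb_j}{4\sum_l\gamma_lb_l}\Bigr\rfloor\ \text{ for fine }j,\qquad n_j=\lfloor n/4\rfloor\ \text{ for coarse }j .$$

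Each fine resolution receives its own group of $2n_j$ individuals. The coarse resolutions share one further group of $2\lfloor n/4\rfloor$ individuals, who report at the largest coarse resolution.

To report at resolution $j$, individual $i$ uses the unary encoding of Wang, Blocki, Li and Jha (2017). For each $B\in\mathcal D_j$ she releases an independent bit $Z_{iB}$. Its mean is $1/2$ if $X_i\in B$, and $q=1/(e^\varepsilon+1)$ otherwise. Since $(1-q)/q=e^\varepsilon$, condition (3.1) holds.

Let $U_{ij}$ be the vector with entries $(Z_{iB}-q)/(1/2-q)$. In the shared group, the vectors at lower resolutions are obtained by summing entries over subcubes. For each individual, the statistician simulates an independent observation from $f_0$ and processes it in the same way, which gives $U'_{ij}$. Put $V_{ij}=U_{ij}-U'_{ij}$.

Split each group into two halves, and let $S_j$ be the sum of the $V_{ij}$ over the second half. With $\sigma_j^2=1/\min(\kappa,k_j)$, define

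$$(3.4)\qquad Y_{ij}=\frac{\langle V_{ij},S_j\rangle}{n_j\sigma_j^2\sqrt{k_j}}$$

for $i$ in the first half of the group serving $j$, and $Y_{ij}=0$ for all other $i$. Then $\widehat T_j$ is a cross U-statistic in the sense of Kim and Ramdas (2024). Exchanging a first-half report with its simulated counterpart changes the sign of one row. This gives the symmetry required in Section 2.

3.3. *The sample size required by a profile.*

THEOREM 1. *For every $\varepsilon>0$, every $n$ and every profile $\rho$, the test (2.2) has level at most $\alpha$. There is a constant $C$ such that it detects $\mathcal A(\rho)$ whenever $n\ge C\,n_{\rm NI}(\rho)$.*

THEOREM 2. *There are constants $c,\bar\rho>0$ with the following property. Let $\varepsilon>0$, and let the profile satisfy $\min\mathcal J>j_0$ and $\max_j\rho_j\le\bar\rho$. If a test based on a noninteractive protocol detects $\mathcal A(\rho)$, then $n\ge c\,n_{\rm NI}(\rho)$.*

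The second term of (3.2) is the cost without privacy. It is a maximum because every observation serves every resolution. The first term is a sum because the Fisher information of a private protocol has trace of order at most $N$, and the resolutions must share it.

The proof of Theorem 2 combines three known devices. It divides the information among resolutions, as in Szabó, Vuursteen and van Zanten (2023). It places the alternatives in poorly observed directions, as in Acharya, Canonne and Tyagi (2020) and Lam-Weil, Laurent and Loubes (2022). It mixes over resolutions, as in Spokoiny (1996). Two further steps make the bound exact. We control the correlations that an arbitrary protocol can create between resolutions. We also use a prior with bounded coordinates, so that no logarithm is lost on Hölder balls.

3.4. *Adaptation to unknown smoothness.* In asymptotic statements, $n\to\infty$ and $\varepsilon$ may vary with $n$, provided that $N\to\infty$. Let

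$$(3.5)\qquad r_n(s)=\max\Biggl\{\Bigl(\frac{\ln N\sqrt{\ln\ln N}}{N}\Bigr)^{2s/(4s+3d)},\ \Bigl(\frac{\sqrt{\ln\ln n}}{n}\Bigr)^{2s/(4s+d)}\Biggr\}.$$

THEOREM 3. (i) *There is a sequence of profiles, not depending on $s$ or $L$, such that for all $s,L>0$ and $n$ large enough the test (2.2) detects*

$$\{f:\ f-f_0\in\mathcal B(s,L),\ \|f-f_0\|_2\ge C\,r_n(s)\}.$$

*The constant $C=C(s,L)$ and the threshold on $n$ are uniform over compact sets of $(s,L)$.*

(ii) *For any $0<s_1<s_2$ and $L>0$ there is $c>0$ such that, for $n$ large enough, no test based on a noninteractive protocol detects*

$$\bigcup_{s_1\le s\le s_2}\{f:\ f-f_0\in\mathcal H(s,L),\ \|f-f_0\|_1\ge c\,r_n(s)\}.$$

Since $\|\cdot\|_1\le\|\cdot\|_2$, (3.5) is the adaptive rate for Hölder and Besov balls in every $L_p$ distance with $1\le p\le2$. For bounded $\varepsilon$ its first term dominates. The full price is paid on any interval of smoothness indices, however short. Because the penalties are unequal, particular alternatives can nevertheless be exempted from it.

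THEOREM 4. *Fix $s_0>0$. The profiles in Theorem 3(i) can be chosen so that the following also hold for $n$ large enough.*

(i) *At $s=s_0$, the rate $r_n(s_0)$ can be replaced by $\max\{N^{-2s_0/(4s_0+3d)},n^{-2s_0/(4s_0+d)}\}$.*

(ii) *For each fixed nonzero $\varphi\in L_2$, the test detects the densities $f_0+u\varphi$ with $|u|\ge C_\varphi/\sqrt{\min(n,N)}$.*

**4. Shared seeds and interaction.** At a single resolution, a shared seed allows everyone to answer the same random binary question; see Acharya, Canonne, Freitag, Sun and Tyagi (2021). Running one such test per resolution would require a correction for multiplicity. We avoid it by merging all resolutions into one question, in the manner of the random features of Rahimi and Recht (2007). Let

$$(4.1)\qquad n_{\rm I}(\rho)=\frac1\kappa\sum_{j\in\mathcal J}\frac{k_j}{\rho_j^2},\qquad \pi_j=\frac{k_j/\rho_j^2}{\kappa\,n_{\rm I}(\rho)} .$$

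With independent standard normal variables $\zeta_{jB}$, define

$$G(x)=\sum_{j\in\mathcal J}\sqrt{\pi_j}\sum_{B\in\mathcal D_j}\zeta_{jB}\,\mathbb I(x\in B).$$

Form $R$ groups of $n'=\lfloor n/R\rfloor$ individuals, where $R$ depends only on $\beta$. The seed assigns an independent copy of $G$ to each group. Individual $i$ releases one sign $Z_i\in\{-1,1\}$, with conditional mean $\tanh(\varepsilon/2)\sin G(X_i)$. This satisfies (3.1). Let $Z_i'$ be the corresponding sign for an observation simulated from $f_0$. The test is

$$(4.2)\qquad \text{reject }H_0\text{ if }\ \Bigl|\sum_{i\text{ in the group}}(Z_i-Z_i')\Bigr|>2\sqrt{n'\ln(2R/\alpha)}\ \text{ for some group.}$$

THEOREM 5. *Let $\varepsilon\le1$.*

(i) *The test (4.2) detects $\mathcal A(\rho)$ whenever $n\ge C\,n_{\rm I}(\rho)$.*

(ii) *For profiles as in Theorem 2, any protocol (3.1) needs $n\ge c\,n_{\rm I}(\rho)$ to detect $\mathcal A(\rho)$.*

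(iii) *With $(\ln N/N)^{2s/(4s+2d)}$ in place of $r_n(s)$, Theorem 3(i) holds for the test (4.2), and Theorem 3(ii) holds for all protocols.*

Thus a seed and one bit per individual are as effective as unlimited interaction, up to constants. The bound $\varepsilon\le1$ can be replaced by any fixed bound. We do not determine the rates of these protocols when $\varepsilon\to\infty$.

**5. Extensions to two samples and to communication constraints.** Our tests use $f_0$ only to simulate a second sample. Our lower bounds use privacy only to bound a trace. This yields two extensions.

THEOREM 6. (i) *Theorems 1–5 hold for testing the equality of two unknown densities bounded by $F\ge2$, from two private samples of which the smaller has size $n$. Here $f-f_0$ is replaced by the difference of the two densities, and $j_0=0$.*

(ii) *Replace privacy by the requirement that each message take at most $\kappa+1$ values, where $\kappa$ is a positive integer. Then Theorems 1–4 hold with this $\kappa$, for the encoding given in Section 6.7.*

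**6. Proofs.** Section 6.1 collects four lemmas. Theorem 1 is proved in Section 6.2. Section 6.3 constructs the alternatives for the lower bounds and bounds the information about them. Sections 6.4–6.7 prove Theorems 2–6.

We write $\Delta=f-f_0$ and $\mathbb E_0$ for expectation under $H_0$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm F}$. Unnumbered constants may change between occurrences.

6.1. *Auxiliary results.* The first lemma is a version of an inequality of Ingster (1993).

LEMMA 1. *There are an integer $j_s\ge1$ and $c_s\in(0,1]$, depending only on $d$ and $\lfloor s\rfloor$, such that for $\Delta\in\mathcal B(s,L)$ and $j\ge0$,*

$$\|P_{j+j_s}\Delta\|_2\ge c_s\|\Delta\|_2-2L2^{-js}.$$

PROOF. Take $2^{j_s}>\lfloor s\rfloor$. A univariate polynomial of degree at most $\lfloor s\rfloor$ with zero mean on $2^{j_s}$ disjoint intervals has a root inside each of them, so it vanishes. By taking tensor products, $P_{j_s}$ is injective on polynomials of degree at most $\lfloor s\rfloor$ in each variable. Hence $\|P_{j_s}g\|_2\ge c_s\|g\|_2$ on this finite-dimensional space.

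Rescaling to each cube of $\mathcal D_j$ gives $\|P_{j+j_s}g\|_2\ge c_s\|g\|_2$ for piecewise polynomials $g$. Choose $g$ with $\|\Delta-g\|_2\le L2^{-js}$ and apply the triangle inequality twice. $\square$

Call a random vector $\xi$ *sub-Gaussian* if $\mathbb Ee^{\langle u,\xi\rangle}\le e^{|u|^2/2}$ for all $u$. The next proof borrows a Gaussian measure argument from discrepancy theory; see Giannopoulos (1997).

LEMMA 2. *Let $\eta\in(0,1)$ and $c_\eta=(\eta/(2e))^4$. For every subspace $E$ of $\mathbb R^k$ with $\dim E\ge k/2$, there is a sub-Gaussian vector $\xi$ with values in $E\cap[-1,1]^k$ such that $\mathbb P(|\xi|^2<c_\eta k)\le\eta$.*

PROOF. Let $\zeta$ be standard Gaussian on $E$, and let $\xi$ have the law of $\zeta$ given $\zeta\in\mathcal C=[-1,1]^k$. By Anderson (1955), translating a symmetric convex set cannot increase its centered Gaussian measure. If $u_E$ is the projection of $u$ on $E$, it follows that

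$$\mathbb E\bigl[e^{\langle u,\zeta\rangle}\mathbb I(\zeta\in\mathcal C)\bigr]=e^{|u_E|^2/2}\,\mathbb P(\zeta+u_E\in\mathcal C)\le e^{|u|^2/2}\,\mathbb P(\zeta\in\mathcal C).$$

So $\xi$ is sub-Gaussian.

By Šidák (1967), any centered Gaussian vector satisfies $\mathbb P(\zeta\in\mathcal C)\ge\prod_l\mathbb P(|\zeta_l|\le1)$. Here this product is at least $2^{-k}$, because each coordinate has variance at most one. By Markov's inequality,

$$\mathbb P(|\zeta|^2<c_\eta k)\le e^k\,\mathbb Ee^{-|\zeta|^2/c_\eta}=e^k(1+2/c_\eta)^{-\dim E/2}\le(ec_\eta^{1/4})^k .$$

The conditional probability is therefore at most $(2ec_\eta^{1/4})^k=\eta^k$. $\square$

LEMMA 3. *If $\xi,\xi'$ are independent and sub-Gaussian and $\|\Gamma\|_{\rm op}^2\le1/2$, then $\mathbb E\exp(\xi^\top\Gamma\xi')\le\exp(\|\Gamma\|_{\rm F}^2)$.*

PROOF. With $\zeta$ an independent standard Gaussian vector,

$$\mathbb Ee^{\xi^\top\Gamma\xi'}\le\mathbb Ee^{|\Gamma^\top\xi|^2/2}=\mathbb Ee^{\xi^\top\Gamma\zeta}\le\mathbb Ee^{|\Gamma\zeta|^2/2}=\det(\mathrm{Id}-\Gamma^\top\Gamma)^{-1/2}.$$

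Now use $(1-y)^{-1/2}\le e^y$ for $0\le y\le1/2$. $\square$

LEMMA 4. *Let $G$ be as in Section 4, $\Phi=\int\Delta(x)\sin G(x)\,dx$ and $D^2=\sum_j\pi_j\|P_j\Delta\|_2^2/k_j$. Then $\mathbb P(|\Phi|\ge D/3)\ge p_0$ for an absolute constant $p_0>0$.*

PROOF. Let $\chi_j(x,y)$ indicate that $x$ and $y$ lie in the same cube of $\mathcal D_j$. Then

$$\iint\chi_j(x,y)\Delta(x)\Delta(y)\,dx\,dy=\|P_j\Delta\|_2^2/k_j .$$

The covariance of $G$ is $\Lambda=\sum_j\pi_j\chi_j$, and $\Lambda(x,x)=1$. Put $\Pi_j=\sum_{l\le j}\pi_l$. Since the partitions are nested, the pointwise powers of $\Lambda$ are

$$\Lambda^m=\sum_j\bigl(\Pi_j^m-(\Pi_j-\pi_j)^m\bigr)\chi_j .$$

The coefficient of $\chi_j$ lies in $[0,m\pi_j]$.

Let $H_m$ be the monic Hermite polynomials and $\Phi_m=\int\Delta\,H_m(G)$. The $\Phi_m$ are orthogonal, and

$$\mathbb E\Phi_m^2=m!\iint\Lambda^m(x,y)\Delta(x)\Delta(y)\,dx\,dy\le m!\,mD^2,$$

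with equality for $m=1$. The Hermite expansion of the sine gives

$$\Phi=e^{-1/2}\sum_{m\text{ odd}}(-1)^{(m-1)/2}\,\Phi_m/m!,$$

so $\mathbb E\Phi^2\ge D^2/e$.

On the $m$th Gaussian chaos, the $L_4$ norm is at most $3^{m/2}$ times the $L_2$ norm; see Janson [(1997), Chapter 5]. Thus

$$(\mathbb E\Phi^4)^{1/4}\le D\sum_{m\ge1}3^{m/2}\sqrt{m/m!}\le CD .$$

The Paley–Zygmund inequality now bounds $\mathbb P(\Phi^2\ge D^2/(2e))$ below by an absolute constant, and $2e<9$. $\square$

6.2. *Proof of Theorem 1.* At most three resolutions have a given value of $m(j)$. Hence $\sum_je^{-\gamma_j^2/2}\le3(\pi^2/6)\alpha/10<\alpha/2$, and (2.3) gives the level.

By (3.3), $\max(1,z_\alpha)\le\gamma_j\le C\ell_{m(j)}$. The definition of $m(j)$ then gives

$$\sum_j\gamma_jb_j\le C\sum_m\ell_mb_{(m)},\qquad \gamma_jw_j\le C\max_m\ell_mw_{(m)},\qquad\gamma_j\le C\sqrt{k_j}.$$

The quantity $\sigma_j^2b_j$ equals $b_j/\kappa$ for fine $j$ and $w_j$ for coarse $j$. In both cases it is at least $\sqrt{k_j}$. Therefore, for any prescribed $A\ge1$, a large enough constant in the theorem ensures

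$$(6.1)\qquad n_j\ge A\gamma_j\sigma_j^2b_j\ge A\gamma_j\sqrt{k_j}\qquad\text{for all }j\in\mathcal J.$$

Let $p=(\int_Bf)_{B\in\mathcal D_j}$. For a report made at resolution $j$, the entries of $U_{ij}$ are independent given $X_i$, with means $\mathbb I(X_i\in B)$ and variances $1/\kappa+\mathbb I(X_i\in B)$. More generally, if the report is made at resolution $l\ge j$, then $\mathbb EU_{ij}=p$ and

$$\operatorname{Cov}U_{ij}=\frac{k_l}{k_j\kappa}\,\mathrm{Id}+2\operatorname{diag}(p)-pp^\top .$$

In our design, $k_l/(k_j\kappa)\le\sigma_j^2$ and $p_B\le F/k_j\le F\sigma_j^2$. So the mean $\mu_j$ and covariance $\Sigma_j$ of $V_{ij}$ satisfy

$$(6.2)\qquad |\mu_j|^2=\|P_j\Delta\|_2^2/k_j,\qquad\|\Sigma_j\|_{\rm op}\le6F\sigma_j^2 .$$

Up to its normalization, $\widehat T_j$ is the inner product of two independent sums of $n_j$ such vectors. Consequently

$$x_j:=\mathbb E\widehat T_j=\frac{n_j\|P_j\Delta\|_2^2}{\sigma_j^2k_j^{3/2}},\qquad \operatorname{Var}\widehat T_j=\frac{2n_j\mu_j^\top\Sigma_j\mu_j+\operatorname{tr}\Sigma_j^2}{\sigma_j^4k_j}\le C\Bigl(1+\frac{x_j}{\sqrt{k_j}}\Bigr).$$

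The $n_j$ summands of $\widehat T_j$ are i.i.d. given $S_j$, so their covariances are nonnegative. It follows that $\mathbb E\widehat v_j^{\,2}\le\operatorname{Var}\widehat T_j+x_j^2/n_j$. By Markov's inequality, for each $j$, with probability at least $1-\beta/2$,

$$(6.3)\qquad \max(|\widehat T_j-x_j|,\widehat v_j)\le C\Bigl(1+\frac{\sqrt{x_j}}{k_j^{1/4}}+\frac{x_j}{\sqrt{n_j}}\Bigr)\le e_j:=\frac{x_j}{8\gamma_j}+C_1 .$$

The last inequality uses $\sqrt{k_j}\ge\gamma_j/C$ and $n_j\ge A\gamma_j^2/C$. It holds for all large $A$, with $C_1$ independent of $A$.

Now let $\|P_j\Delta\|_2\ge\rho_j$, so that $x_j\ge A\gamma_j$ by (6.1). With probability at least $1-\beta$, (6.3) holds for both $j$ and $j_*$. We work on this event.

If $x_{j_*}>3C_1\gamma_{j_*}$, then

$$\widehat T_{j_*}-z_\alpha\widehat v_{j_*}\ge x_{j_*}-2\gamma_{j_*}e_{j_*}=\tfrac34x_{j_*}-2C_1\gamma_{j_*}>0 .$$

Otherwise $e_{j_*}\le2C_1$. Since $\widehat v_{j,*}\le\widehat v_j+\widehat v_{j_*}$, we get for $A>8C_1$

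$$\widehat T_j-\gamma_j\widehat v_{j,*}-z_\alpha\widehat v_{j_*}\ge x_j-2\gamma_je_j-2\gamma_je_{j_*}\ge\tfrac34x_j-6C_1\gamma_j>0 .$$

In both cases (2.4) shows that the test rejects. $\square$

6.3. *Perturbations and information.* Fix an infinitely differentiable function $\psi$ supported in $(0,1)^d$, with $\int\psi=0$, $\|\psi\|_2=1$ and $P_1\psi\ne0$. For $j>j_0$, the cube $Q$ contains $\bar k_j=2^{d(j-1-j_0)}$ cubes $I$ of $\mathcal D_{j-1}$. If $x_I$ is the lower corner of such a cube, let

$$\psi_{jI}(x)=k_{j-1}^{1/2}\,\psi\bigl(2^{j-1}(x-x_I)\bigr).$$

For $\xi\in[-1,1]^{\bar k_j}$ define

$$\Delta_{j,\xi}=\tau_j\sum_I\xi_I\psi_{jI},\qquad\tau_j=A_0\rho_j/\bar k_j^{1/2}.$$

Put $\eta=(1-\alpha-\beta)/3$. Let $\mathcal A^\circ(\rho)$ be the set of all $f_0+\Delta_{j,\xi}$ with $j\in\mathcal J$ and $|\xi|^2\ge c_\eta\bar k_j$. The supports of the $\psi_{jI}$ are disjoint for fixed $j$, and $\sum_I|\xi_I|\ge|\xi|^2$. Thus, for such $\xi$,

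$$\|P_j\Delta_{j,\xi}\|_2\ge A_0\rho_jc_\eta^{1/2}\|P_1\psi\|_2,\qquad\|\Delta_{j,\xi}\|_1\ge A_0\rho_jc_\eta k_{j_0}^{-1/2}\|\psi\|_1 .$$

Fix $A_0$ so that both bounds are at least $\rho_j$. Then fix $\bar\rho$ so that $\|\Delta_{j,\xi}\|_\infty\le f_*/2$ for every $\xi$ whenever $\rho_j\le\bar\rho$. All the functions $f_0+\Delta_{j,\xi}$ are then densities bounded by $F$, and $\mathcal A^\circ(\rho)\subset\mathcal A(\rho)$.

The derivatives of $\Delta_{j,\xi}$ of order $m$ are bounded by $C(m)\rho_j2^{jm}$. Interpolating between consecutive orders gives

$$(6.4)\qquad \Delta_{j,\xi}\in\mathcal H\bigl(s,\,C(\lceil s\rceil)\rho_j2^{js}\bigr)\qquad\text{for all }s>0 .$$

We prove Theorems 2 and 5(ii) for the smaller alternative $\mathcal A^\circ(\rho)$.

For a protocol (3.1), set $a_i(x)=h_i(z,x)/\int h_i(z,\cdot)f_0-1$. The likelihood ratio of the transcript under $f_0+\Delta$ against $f_0$ is

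$$(6.5)\qquad \prod_{i=1}^n\bigl(1+\langle a_i,\Delta\rangle\bigr),\qquad\text{where }\langle a_i,\Delta\rangle=\int a_i\Delta .$$

Let $\mathcal I$ be the positive semidefinite matrix with entries $\sum_i\mathbb E_0\langle a_i,\psi_{jI}\rangle\langle a_i,\psi_{lI'}\rangle$, for $j,l\in\mathcal J$. Denote its blocks by $\mathcal I_{jl}$, and put $t_j=\operatorname{tr}\mathcal I_{jj}$.

LEMMA 5. *Every protocol satisfies $\sum_jt_j\le CN$. Every noninteractive protocol also satisfies $\|\mathcal I_{jj}\|_{\rm op}\le n/f_*$.*

PROOF. Fix $i$ and $z$, and let $y=\inf_x(1+a_i(x))$. Then $y\le1+a_i\le e^\varepsilon y$ and $\int a_if_0=0$. Expanding $\int(e^\varepsilon y-1-a_i)(1+a_i-y)f_0\ge0$ and maximizing over $y$ gives

$$(6.6)\qquad \int a_i^2f_0\le(e^\varepsilon y-1)(1-y)\le\frac{(e^\varepsilon-1)^2}{4e^\varepsilon}=\kappa .$$

Next let $g_j$ be any linear combination of the orthonormal functions $(\psi_{jI})_I$. We have $P_{j-1}g_j=0$ and $\|\nabla g_j\|_2\le C2^j\|g_j\|_2$. For $l<j$, the Poincaré inequality on the cubes of $\mathcal D_{j-1}$ yields

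$$|\langle g_l,g_j\rangle|=|\langle g_l-P_{j-1}g_l,g_j\rangle|\le C2^{l-j}\|g_l\|_2\|g_j\|_2 .$$

Hence $\|\sum_jg_j\|_2^2\le C\sum_j\|g_j\|_2^2$. By duality,

$$\sum_{j,I}\langle a_i,\psi_{jI}\rangle^2\le C\int_Qa_i^2\le\frac C{f_*}\int a_i^2f_0 .$$

Together with (6.6), this proves the first claim.

For the second claim, $\langle a_i,g_j\rangle=\int(1+a_i)g_j$ and $\int(1+a_i)f_0=1$. The Cauchy–Schwarz inequality gives $\langle a_i,g_j\rangle^2\le\int_Q(1+a_i)g_j^2/f_0$. As $\mathbb E_0(1+a_i(x))=1$, the expectation of the right-hand side is at most $\|g_j\|_2^2/f_*$. $\square$

6.4. *Proof of Theorem 2.* Suppose that a test detects $\mathcal A^\circ(\rho)$. Let $\lambda_j=\min(2t_j/\bar k_j,\,n/f_*)$. Let $E_j$ be the span of the eigenvectors of $\mathcal I_{jj}$ with eigenvalue at most $\lambda_j$. At most half of the eigenvalues exceed twice their average, so Lemma 5 gives $\dim E_j\ge\bar k_j/2$.

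Draw $\xi_j$ in $E_j$ according to Lemma 2. Let $\mathcal L_j$ be the average of (6.5) over $\Delta=\Delta_{j,\xi_j}$. Define $u_j=\tau_j^2\lambda_j\bar k_j^{1/2}$. Since $\bar k_j/k_j$ is constant,

$$(6.7)\qquad u_j\le C\min(t_j/b_j,\ n/w_j).$$

Enumerate $\mathcal J$ as $j(1),j(2),\dots$ in increasing order of $u_j$, and let $c_0=\eta^2/4$. We claim that

$$(6.8)\qquad u_{j(m)}^2>c_0\ln(em)\qquad\text{for every }m\le|\mathcal J|.$$

Suppose that this fails for some $m$. Let $\mathcal S$ consist of the $\lceil m/2\rceil$ largest integers among $j(1),\dots,j(m)$. For $j\in\mathcal S$ we have $u_j^2\le c_0\ln(em)$ and $\bar k_j\ge2^{\lfloor m/2\rfloor}\ge m/2$.

Under $H_0$ the factors in (6.5) are independent, nonnegative and of mean one. Therefore, for $j,l\in\mathcal S$ and $\xi_l'$ an independent copy of $\xi_l$,

$$\mathbb E_0\mathcal L_j\mathcal L_l=\mathbb E\prod_i\bigl(1+\mathbb E_0\langle a_i,\Delta_{j,\xi_j}\rangle\langle a_i,\Delta_{l,\xi'_l}\rangle\bigr)\le\mathbb E\exp(\xi_j^\top\Gamma_{jl}\,\xi_l').$$

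Here $\Gamma_{jl}$ is $\tau_j\tau_l\mathcal I_{jl}$, multiplied on the left and on the right by the projections onto $E_j$ and $E_l$.

Because $\mathcal I$ is positive semidefinite, $(x^\top\mathcal I_{jl}y)^2\le(x^\top\mathcal I_{jj}x)(y^\top\mathcal I_{ll}y)$. Thus

$$\|\Gamma_{jl}\|_{\rm op}^2\le\tau_j^2\tau_l^2\lambda_j\lambda_l=\frac{u_ju_l}{(\bar k_j\bar k_l)^{1/2}}\le\frac{2c_0\ln(em)}m\le\frac12 .$$

The rank of $\Gamma_{jl}$ is at most $\min(\bar k_j,\bar k_l)$. Whatever the protocol, the correlation between resolutions therefore decays geometrically:

$$\|\Gamma_{jl}\|_{\rm F}^2\le u_ju_l\,2^{-d|j-l|/2}\le c_0\,2^{-|j-l|/2}\ln(em).$$

Apply Lemma 3 and the inequality $y^\theta-1\le\theta y$, valid for $y\ge1$ and $0\le\theta\le1$. This gives

$$\mathbb E_0\mathcal L_j\mathcal L_l-1\le c_0\,2^{-|j-l|/2}\,em .$$

Let $\bar{\mathcal L}$ be the average of the $\mathcal L_j$ over $\mathcal S$. As $\sum_{l\in\mathbb Z}2^{-|l|/2}<6$,

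$$\mathbb E_0(\bar{\mathcal L}-1)^2\le\frac{6c_0em}{|\mathcal S|}\le12ec_0<9\eta^2 .$$

The total variation distance between the mixture and the null law is thus less than $3\eta/2$. But the prior gives mass at least $1-\eta$ to $\mathcal A^\circ(\rho)$. So the test rejects under the mixture with probability at least $1-\beta-\eta=\alpha+2\eta$. This contradiction proves (6.8).

From Lemma 5, (6.7) and (6.8),

$$N\ge c\sum_jt_j\ge c\sum_m\ell_mb_{j(m)}\ge c\sum_m\ell_mb_{(m)} .$$

The last step is the rearrangement inequality, since $\ell_m$ increases.

Finally, among the $m$ resolutions with the largest $w_j$, at least one has position $m$ or later in the enumeration. For that resolution, (6.7) and (6.8) give $n\ge cu_jw_j\ge c\,\ell_mw_{(m)}$. Hence both terms of (3.2) are at most $Cn$. $\square$

6.5. *Proofs of Theorems 3 and 4.* Set

$$M_3=\frac N{\ln N\sqrt{\ln\ln N}},\qquad M_1=\frac n{\sqrt{\ln\ln n}},$$

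so that $r_n(s)=\max_{a\in\{1,3\}}M_a^{-2s/(4s+ad)}$.

*Theorem 3(i).* For a constant $K\ge1$, take

$$(6.9)\qquad \rho_j^2=K\max_{a\in\{1,3\}}k_j^{a/2}/M_a,\qquad\mathcal J=\{j\ge1:\rho_j\le1\}.$$

Then $|\mathcal J|\le C\ln\min(n,N)$, $b_j\le M_3/K$ and $w_j\le M_1/K$. Hence $n_{\rm NI}(\rho)\le Cn/K$. Fix $K$ so large that Theorem 1 applies.

Given $s$, write $r=r_n(s)$, and let $j$ be the smallest integer with $2^{-js}\le r$. Then $k_j\le2^dr^{-d/s}$, while $1/M_a\le r^{2+ad/(2s)}$ for $a=1,3$. So $\rho_{j+j_s}\le C(s)r$, and $j+j_s\in\mathcal J$ for $n$ large.

By Lemma 1, $\|P_{j+j_s}\Delta\|_2\ge c_s\|\Delta\|_2-2Lr$. This is at least $\rho_{j+j_s}$ once $\|\Delta\|_2\ge C(s,L)r$. All these bounds are uniform over compact sets of $(s,L)$.

*Theorem 3(ii).* The sign of $(4s+d)\ln M_3-(4s+3d)\ln M_1$ decides which term of (3.5) is larger. This expression is affine in $s$. So on one of the two halves of $[s_1,s_2]$ we have $r_n(s)=M_a^{-2s/(4s+ad)}$ for a single value of $a$.

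Let $\mathcal J$ be the set of integers $j$ such that $2^j=M_a^{2/(4s+ad)}$ for some $s=s(j)$ in that half. Then $|\mathcal J|\ge c\ln M_a$ for $n$ large, and $\min\mathcal J\to\infty$. For a small constant $c_1$, take

$$\rho_j=c_1r_n(s(j))=c_12^{-js(j)} .$$

These radii tend to zero uniformly. By (6.4), for $c_1$ small enough, $\mathcal A^\circ(\rho)$ is contained in the union displayed in the theorem, with constant $c_1$.

Moreover, $k_j^{a/2}/\rho_j^2=M_a/c_1^2$ for all $j\in\mathcal J$. If $a=3$, then $\sum_m\ell_mb_{(m)}\ge cN/c_1^2$. If $a=1$, then $\max_m\ell_mw_{(m)}\ge cn/c_1^2$. In either case $n_{\rm NI}(\rho)\ge cn/c_1^2$, with $c$ independent of $c_1$. For small $c_1$, Section 6.4 shows that $\mathcal A^\circ(\rho)$ cannot be detected.

*Theorem 4.* Merge two profiles $\rho,\rho'$ by taking the union of their resolutions and the smaller radius at each. Extend $b$ and $b'$ by zeros. The entries of rank $2m-1$ and $2m$ of $\max(b,b')$ are at most $b_{(m)}+b'_{(m)}$, and the same holds for $w$. As $\ell_{2m}\le\sqrt2\,\ell_m$, the merged profile has cost (3.2) at most $3n_{\rm NI}(\rho)+3n_{\rm NI}(\rho')$.

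We merge (6.9) with two other profiles. The first has one resolution, chosen as in the proof of Theorem 3(i) for $s=s_0$, with $(M_3,M_1)$ replaced by $(N,n)$. Its radius is given by (6.9) with the same replacement, and its cost is at most $2n/K$.

The second has $\rho_j^2=Kk_j^2/\min(n,N)$ for all $j\ge1$ such that $\rho_j\le1$. It satisfies $w_{(m)}\le b_{(m)}\le2^{-m/2}\min(n,N)/K$, so its cost is at most $Cn/K$.

For $K$ large, Theorem 1 applies to the merged profile. Part (i) follows from Lemma 1 as before. For part (ii), choose a fixed $j\ge1$ with $P_j\varphi\ne0$ and take $C_\varphi=\sqrt K\,k_j/\|P_j\varphi\|_2$. $\square$

6.6. *Proof of Theorem 5.* (i) Given the seed, the sum in (4.2) consists of $2n'$ independent signs and has mean $n'\tanh(\varepsilon/2)\Phi$. By Hoeffding's inequality, it deviates from this mean by more than $t$ with probability at most $2e^{-t^2/(4n')}$. Under $H_0$ we have $\Phi=0$, so the level is at most $\alpha$.

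For $f\in\mathcal A(\rho)$, (4.1) gives $D^2\ge1/(\kappa n_{\rm I}(\rho))$. Take $R=\lceil p_0^{-1}\ln(2/\beta)\rceil$. By Lemma 4, with probability at least $1-\beta/2$ some group has $|\Phi|\ge D/3$. Since $\tanh(\varepsilon/2)\ge3\sqrt\kappa/4$ for $\varepsilon\le1$, the mean of that group is at least $n'/(4\sqrt{n_{\rm I}(\rho)})$ in absolute value.

If $n\ge Cn_{\rm I}(\rho)$, this exceeds the threshold in (4.2) by more than $2\sqrt{n'\ln(4/\beta)}$. That group then leads to rejection with conditional probability at least $1-\beta/2$.

(ii) Fix $j$, and let $\xi$ have independent uniform signs as coordinates. Every $f=f_0+\Delta_{j,\xi}$ then belongs to $\mathcal A^\circ(\rho)$. If a test detects this set, Pinsker's inequality shows that the laws of the transcript satisfy

$$\mathrm{KL}(\mathbb P_{f_0},\mathbb P_f)\ge2(1-\alpha-\beta)^2 .$$

We average this divergence over $\xi$, as Berrett and Butucea (2020) do for discrete distributions. Since $f\ge f_0/2$, each factor in (6.5) is at least $1/2$. For $y\ge-1/2$ we have $-\ln(1+y)\le-y+y^2$. The linear term vanishes on averaging over $\xi$, and so

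$$\mathbb E_\xi\,\mathrm{KL}(\mathbb P_{f_0},\mathbb P_f)\le\sum_i\mathbb E_0\mathbb E_\xi\langle a_i,\Delta_{j,\xi}\rangle^2=\tau_j^2t_j .$$

No independence between messages has been used. It follows that $t_j\ge ck_j/\rho_j^2$ for each $j$. Summing over $j$ and applying Lemma 5 gives $n\ge c\,n_{\rm I}(\rho)$.

(iii) Repeat the proof of Theorem 3 with the single value $a=2$ and $M_2=N/\ln N$. The profile (6.9) now has $n_{\rm I}(\rho)=|\mathcal J|M_2/(K\kappa)\le Cn/K$. The profile used for the lower bound has $n_{\rm I}(\rho)=|\mathcal J|M_2/(c_1^2\kappa)\ge cn/c_1^2$. Parts (i) and (ii) complete the argument. $\square$

6.7. *Proof of Theorem 6.* (i) For the upper bounds, use $n$ members of each sample, with the second sample in place of the simulated one. The proofs use only that both densities are bounded by $F$.

For the lower bounds, let the larger sample have the uniform density. In a noninteractive protocol its messages only randomize the test. In a general protocol, integrating out that sample leaves a density of the form (3.1) for the other sample, with a modified measure $\nu$.

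(ii) Here $h_i(z,x)\le1$ is the probability of message $z$. Messages of null probability under $f_0$ can be discarded, as they also have null probability under the alternatives of Section 6.3. Then

$$\mathbb E_0\int a_i^2f_0=\sum_z\frac{\int h_i(z,\cdot)^2f_0}{\int h_i(z,\cdot)f_0}-1\le\kappa .$$

This replaces (6.6), which was the only use of privacy in the proof of Theorem 2.

For the upper bound, each member of the shared group names the cube containing her observation. At a fine resolution, divide $\mathcal D_j$ into $\lceil k_j/\kappa\rceil\le2k_j/\kappa$ blocks of at most $\kappa$ cubes, and form teams with one individual per block. Each member names the cube of her block that contains her observation, or reports that there is none.

The resulting indicator vector of a team has mean $p$ and covariance at most $\operatorname{diag}(p)$. Treat each team as one individual, let $n_j$ count the teams in each half, and take $\sigma_j^2=1/k_j$. Then (6.2) holds, and (6.1) holds with $A/4$ in place of $A$. Sections 6.2 and 6.5 apply without further change. $\square$
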